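\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\field}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Sym}{Sym}

\title{Lagrange's Theorem for Weakly Finite Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hopf subalgebras $K$ over which a weakly finite Hopf algebra $H$ with bijective antipode is faithfully flat. They are the rationally closed ones: every square matrix over $K$ which is invertible over $H$ is invertible over $K$. In that case $H$ is a direct sum of $K$-modules, each having a finite direct power that is free. The rational closure of any Hopf subalgebra is a Hopf subalgebra and coincides with its dominion, so non-surjective epimorphisms are the only obstruction to faithful flatness. As corollaries, $H$ is faithfully coflat over $H/HK_+$ for every Hopf subalgebra $K$, it is faithfully flat over every pointed Hopf subalgebra, and every noetherian Hopf algebra is the rational closure of a finitely generated subalgebra.
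\end{abstract}

\maketitle

\section*{Introduction}

The proof of Lagrange's theorem rests on the fact that the cosets of a subgroup partition the group. This is where inverses are used: the cosets of a submonoid form a partition exactly when the submonoid is closed under inversion. We show that the same principle governs Lagrange's theorem for Hopf algebras, provided that one inverts matrices and not only elements.

Kaplansky~\cite{Kap} proposed that a Hopf algebra $H$ should be a free module over each Hopf subalgebra $K$. This is true when $H$ is pointed (Radford~\cite{Rad}) or finite dimensional (Nichols and Zoeller~\cite{NZ}), and Aguiar and Lauve~\cite{AL} established the analogue for connected Hopf monoids in species. Freeness already fails for commutative Hopf algebras~\cite{OS}. Faithful flatness survives there, and Takeuchi~\cite{Tak} and later Montgomery~\cite[Question~3.5.4]{Mon} asked whether it always does. It holds when $H$ is cosemisimple~\cite{Chi14}, when $K$ is commutative and the characteristic is $0$~\cite{AG,Sk25b}, and when $H$ and $K$ are noetherian and residually finite dimensional~\cite{Sk21}.

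Counterexamples of two different kinds have been found. Schauenburg~\cite{Scha} used non-bijective antipodes, and Chirvasitu~\cite{Chi10} observed that in those examples the inclusion $K\subsetneq H$ is an epimorphism of rings. Skryabin~\cite{Sk25b} constructed examples with $K$ finite dimensional. In these, $H$ is necessarily not \emph{weakly finite}: some square matrix over $H$ is invertible on one side only. Weak finiteness is a mild condition. It holds for noetherian algebras, for residually finite dimensional algebras, for algebras with a polynomial identity, and for subalgebras of division algebras.

Our main result (Theorem~\ref{t:main}) answers the question of Takeuchi and Montgomery for weakly finite Hopf algebras by a necessary and sufficient condition.
\begin{quote}
\emph{A weakly finite Hopf algebra $H$ with bijective antipode is faithfully flat over a subbialgebra $K$ if and only if every square matrix over $K$ which is invertible over $H$ is invertible over $K$.}
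\end{quote}
Such a $K$ is called rationally closed. No chain condition, growth condition or condition on the coradical is imposed on either algebra. The criterion says equivalently that $K$ is stable under the antipode and its inverse and that the cosets of $K$ partition the simple $H$-comodules. When it holds, Kaplansky's conjecture is true up to torsion: $H$ is a direct sum of $K$-modules $M$ satisfying $M^n\cong K^m$ for suitable $m,n\geq1$.

A second result (Theorem~\ref{t:closure}) describes what happens when the criterion fails. Every inclusion $K\subseteq H$ factors as $K\subseteq\widehat K\subseteq H$, where $\widehat K$ is a Hopf subalgebra obtained from $K$ by inverting matrices. The first inclusion is an epimorphism and the second is faithfully flat. Thus, for $H$ with bijective antipode, the phenomena discovered by Schauenburg and by Skryabin account for all failures of faithful flatness.

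The closest earlier results we know of assume a splitting, and apply also to coideal subalgebras. Bichon~\cite{Bic} obtains faithful flatness when $K$ is a direct summand of $H$ as a bimodule. Skryabin~\cite[Theorem~9.3]{Sk26} obtains flatness from a one-sided splitting when $H$ is residually finite dimensional and has an artinian classical quotient ring. For Hopf subalgebras, Theorem~\ref{t:main} replaces the last two hypotheses by weak finiteness and \emph{produces} the splitting.

As in~\cite{Rad} and~\cite{AL}, the proof filters $H$ by Hopf modules whose structure can be determined. The use of weak finiteness goes back to Skryabin~\cite{Sk07}. The ingredient which appears to be new in this subject is the min-max theorem for the noncommutative rank of a space of matrices. It turns an overlap between two cosets into a square matrix over $K$ that is invertible over $H$.

Section~\ref{s:closed} contains the ring-theoretic preliminaries, and Section~\ref{s:main} the proof of the main result. Section~\ref{s:applications} contains applications. The principal one is faithful flatness when the simple $K$-comodules have bounded dimension, which covers finite dimensional and pointed $K$ at once. Section~\ref{s:closure} deals with the rational closure and with noetherian Hopf algebras. The Appendix shows that in characteristic $0$, for $K$ connected or cocommutative, no hypothesis on $H$ is needed.

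The base field $\field$ is arbitrary unless otherwise stated. The antipode is $S$, the counit is $\epsilon$, and $K_+=K\cap\ker(\epsilon)$. We use Sweedler's notation without summation signs.

\section{Rationally closed subalgebras}\label{s:closed}

An algebra $H$ is \emph{weakly finite} if $ab=1$ implies $ba=1$ for square matrices $a,b$ over $H$. The property passes to subalgebras and to $H^{\op}$.

For finite dimensional vector spaces $V$ and $W$, we identify $\Hom(V,W)\otimes H$ with the space of morphisms of right $H$-modules $V\otimes H\to W\otimes H$, and we regard its elements as matrices over $H$. A linear map $b:V\to W$ is identified with $b\otimes1$. Weak finiteness will be used only in the following form.

\begin{lemma}\label{l:wf}
Let $H$ be weakly finite, and let $f:V\otimes H\to W\otimes H$ be an $H$-linear map with an $H$-linear left inverse. If $U\subseteq V$ and $Z\subseteq W$ are subspaces of equal dimension and $f(U\otimes H)\subseteq Z\otimes H$, then $f(U\otimes H)=Z\otimes H$.
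\end{lemma}
\begin{proof}
Since $U\otimes H$ is a direct summand of $V\otimes H$, the restriction $U\otimes H\to Z\otimes H$ has a left inverse. It is given by a square matrix, so it is invertible.
\end{proof}

A subalgebra $K$ of $H$ is \emph{rationally closed} if
\[
M_n(K)\cap GL_n(H)=GL_n(K)\quad\text{for all }n\geq1.
\]
Intersections of rationally closed subalgebras are rationally closed. Hence any subalgebra $K$ lies in a smallest one, its \emph{rational closure} $\widehat K$. The terminology is that of Cohn~\cite[Section~7.1]{Cohn}.

\begin{example}\label{ex:closed}
If $f,g:H\to A$ are morphisms of algebras, then $\{h\mid f(h)=g(h)\}$ is rationally closed, by uniqueness of inverses. So is the centralizer $\{h\mid hz=zh\}$ of an element $z$ of an $H$-bimodule. A graded subalgebra of a connected graded algebra is rationally closed as well, since the homogeneous components of an inverse matrix can be computed recursively inside the subalgebra. This is why no closure condition is visible in the connected graded setting of~\cite{AL}.
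\end{example}

The \emph{dominion} of $K$ in $H$ is the subalgebra
\[
\Dom(K):=\{h\in H\mid h\otimes1=1\otimes h\text{ in }H\otimes_KH\}.
\]
The inclusion $K\subseteq H$ is an epimorphism of rings precisely when $\Dom(K)=H$.

\begin{lemma}\label{l:dominion}
The subalgebra $\Dom(K)$ is rationally closed. If the right $K$-module $H$ is faithfully flat, or has its submodule $K$ as a direct summand, then $\Dom(K)=K$.
\end{lemma}
\begin{proof}
The dominion is the centralizer of $1\otimes1$, which gives the first statement. Let $h\in\Dom(K)$. Then $1\otimes\bar h=0$ in $H\otimes_K(H/K)$, and faithful flatness forces $\bar h=0$. If instead $r:H\to K$ is a right $K$-linear retraction, then the map $x\otimes y\mapsto r(x)y$ shows that $h=r(h)$.
\end{proof}

Suppose that $K$ is a subbialgebra of a Hopf algebra $H$. The standard map
\[
H\otimes_KH\to (H/HK_+)\otimes H,\qquad x\otimes y\mapsto\overline{x_{(1)}}\otimes x_{(2)}y,
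\]
is bijective, with inverse $\bar x\otimes y\mapsto x_{(1)}\otimes S(x_{(2)})y$. The dominion is therefore an algebra of coinvariants:
\begin{equation}\label{e:coinv}
\Dom(K)=\bigl\{h\in H\mid \overline{h_{(1)}}\otimes h_{(2)}=\bar1\otimes h\text{ in }(H/HK_+)\otimes H\bigr\}.
\end{equation}

\section{Lagrange's theorem for weakly finite Hopf algebras}\label{s:main}

From here until the Appendix, $H$ is a weakly finite Hopf algebra with bijective antipode and $K$ is a subbialgebra of $H$. We first set up the notion of coset, and then state and prove the theorem.

\subsection{Cosets and Hopf modules}\label{ss:cosets}

Unless otherwise specified, a \emph{comodule} is a finite dimensional right $H$-comodule. It is a $K$-comodule if its coefficients lie in $K$. A comodule $V$ is described by the matrix
\[
u_V\in\End(V)\otimes H,\qquad u_V(v\otimes h)=v_{(0)}\otimes v_{(1)}h.
\]
This matrix is invertible, and its inverse is obtained by applying $S$ to the entries. The transpose $u_V^t$ is also invertible, and its inverse is obtained by applying $S^{-1}$ to the entries.

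A \emph{Hopf module} is a right $K$-module $M$ which is also a right $H$-comodule, of any dimension, such that the coaction sends $xk$ to $x_{(0)}k_{(1)}\otimes x_{(1)}k_{(2)}$. Hopf modules form an abelian category which contains $H$ and $H/K$. Each comodule $V$ yields a Hopf module
\[
P_V:=V\otimes K,
\]
with the diagonal coaction. Morphisms of Hopf modules $P_V\to M$ correspond to colinear maps $V\to M$.

For comodules $V,W$ and any linear map $b:V\to W$, put
\[
\lambda(b):=u_W^{-1}\,b\,u_V\in\Hom(V,W)\otimes H.
\]
Clearly $\lambda$ preserves composition and identities. Define
\[
B(V,W):=\{b\in\Hom(V,W)\mid\lambda(b)\in\Hom(V,W)\otimes K\}.
\]

\begin{lemma}\label{l:hom}
Let $V$ and $W$ be comodules.
\begin{itemize}
\item[(i)] The map $\lambda$ identifies $B(V,W)$ with the space of morphisms of Hopf modules $P_V\to P_W$.
\item[(ii)] Write $\lambda(b)=b_{(0)}\otimes b_{(-1)}$. Then $b\mapsto b_{(-1)}\otimes b_{(0)}$ is a left coaction of $H$ on $\Hom(V,W)$, and $\lambda\bigl(B(V,W)\bigr)\subseteq B(V,W)\otimes K$.
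\end{itemize}
\end{lemma}
\begin{proof}
(i) The automorphism $u_V$ of $V\otimes H$ transforms the diagonal coaction into the coaction on the second factor. For the latter coactions, the $H$-linear colinear maps $V\otimes H\to W\otimes H$ are the maps $b\otimes1$. For the diagonal coactions they are therefore the maps $\lambda(b)$. Morphisms $P_V\to P_W$ are the restrictions of those with entries in $K$.

(ii) We have $(\id\otimes\epsilon)\lambda(b)=b$. In leg notation, $(\id\otimes\Delta)(u_V)=(u_V)_{12}(u_V)_{13}$, whence
\[
(\id\otimes\Delta)\lambda(b)=(u_W^{-1})_{13}\,\lambda(b)_{12}\,(u_V)_{13}.
\]
This is coassociativity. If $b\in B(V,W)$, write $\lambda(b)=\sum_i b_i\otimes k_i$ with linearly independent $k_i\in K$. Since $\Delta(k_i)\in K\otimes K$, the displayed identity shows that each $\lambda(b_i)$ has entries in $K$.
\end{proof}

For simple comodules $V$ and $W$, write $V\leq W$ if $V$ embeds in $W\otimes X$ for some $K$-comodule $X$. This relation is reflexive and transitive. We call $\{V\mid V\leq W\}$ the \emph{coset} of $W$. The cosets partition the isomorphism classes of simple comodules exactly when $\leq$ is symmetric. If $H$ is the algebra of a group and $K$ is that of a submonoid, these are the usual cosets.

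Every $K$-comodule embeds in a finite direct power of $K$. Hence Lemma~\ref{l:hom} gives
\begin{equation}\label{e:leq}
V\leq W\iff B(V,W)\neq0.
\end{equation}

\begin{lemma}\label{l:coset}
Suppose that $S(K)=K$, and let $V\leq W$ be simple comodules.
\begin{itemize}
\item[(i)] $V$ embeds in $W\otimes X$ for some simple $K$-comodule $X$.
\item[(ii)] For some $r$ there is a morphism $P_V\to P_W^{\,r}$ with a $K$-linear left inverse.
\item[(iii)] For some $r$ there is a surjective morphism $P_V^{\,r}\to P_W$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $V\subseteq W\otimes X$ and take a composition series $(X_i)$ of $X$. If $i$ is least such that $V\subseteq W\otimes X_i$, then $V$ embeds in $W\otimes(X_i/X_{i-1})$. This proves (i).

Both $u_X$ and its inverse have entries in $K$, so $\id_W\otimes u_X$ is an isomorphism of Hopf modules $P_{W\otimes X}\cong P_W^{\dim X}$. Tensoring the embedding $V\to W\otimes X$ with $K$ now proves (ii).

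Let $X'$ be the dual space of $X$ with the coaction defined by means of $S^{-1}$. It is a $K$-comodule, and the embedding corresponds to a nonzero colinear map $V\otimes X'\to W$. This map is surjective since $W$ is simple. Tensoring it with $K$ proves (iii).
\end{proof}

\subsection{Lagrange's theorem for rationally closed subbialgebras}

Let us say that a $K$-module $M$ is \emph{fractionally free} if $M^n\cong K^m$ for some positive integers $m$ and $n$. Such a module is a finitely generated projective generator.

\begin{theorem}\label{t:main}
Let $H$ be a weakly finite Hopf algebra with bijective antipode, and let $K$ be a subbialgebra. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $H$ is a faithfully flat right $K$-module.
\item[(ii)] The submodule $K$ is a direct summand of the right $K$-module $H$.
\item[(iii)] $K=\Dom(K)$.
\item[(iv)] $K$ is rationally closed in $H$.
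\item[(v)] $S(K)=K$, and the cosets of $K$ partition the simple $H$-comodules.
\item[(vi)] Every Hopf module, and in particular $H$, is a direct sum of fractionally free $K$-modules.
\end{itemize}
They are also equivalent to the left-handed versions of \emph{(i)}, \emph{(ii)} and \emph{(vi)}.
\end{theorem}

The substance lies in the implications (iv)$\Rightarrow$(v)$\Rightarrow$(vi), which require some preparation. We begin with linear algebra. Let $V$ and $W$ be finite dimensional spaces and $E$ a subspace of $\Hom(V,W)$. For a subspace $U\subseteq V$, let $EU$ be the span of the spaces $e(U)$ with $e\in E$. Let $M_{n,m}(E)$ be the space of linear maps $V^m\to W^n$ all of whose components lie in $E$.

\begin{proposition}\label{p:rank}
If $\dim EU\geq\dim U$ for every subspace $U\subseteq V$, then $M_{d,d}(E)$ contains an injective map for some $d\geq1$.
\end{proposition}

For $\dim V=\dim W$ and $\field$ algebraically closed, this is the known characterization of matrix spaces of full noncommutative rank; see~\cite[Section~1]{IQS}, and~\cite{FR} for its origin in the work of Cohn.

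The general statement reduces to that case. If $\dim V<\dim W$, add a summand $V'$ of the missing dimension to $V$ and add $\Hom(V',W)$ to $E$. Next, the hypothesis is inherited by the diagonal action of $E$ on $V^s$: given a subspace, consider its intersection with the first summand and its projection to the others, and use induction on $s$. The hypothesis is therefore preserved by finite extensions of $\field$, and so by passage to the algebraic closure. Finally, an injective map defined over an extension of degree $s$ yields one in $M_{ds,ds}(E)$ by restriction of scalars.

We call an automorphism $q$ of the $H$-module $W\otimes H$ \emph{irreducible} if $0$ and $W$ are the only subspaces $Z$ of $W$ with $q(Z\otimes H)\subseteq Z\otimes H$. The next lemma is the main tool. It uses only that $H$ is a weakly finite algebra.

\begin{lemma}\label{l:key}
Let $V\neq0$, and let $p$ and $q$ be automorphisms of the $H$-modules $V\otimes H$ and $W\otimes H$, with $q$ irreducible. Let $E$ be a subspace of $\Hom(V,W)$ such that
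\[
\bigcap_{e\in E}\ker(e)=0\quad\text{and}\quad q^{-1}Ep\subseteq E\otimes H.
\]
Then $M_{n,m}(E)$ contains a bijection for some $m,n\geq1$.
\end{lemma}
\begin{proof}
Let $m/n$ be the minimum of $\dim EU/\dim U$ over the nonzero subspaces $U$ of $V$. It is positive by the first hypothesis. Given a subspace $Y\subseteq V^m$, let $U$ be the sum of its $m$ projections to $V$. Then $M_{n,m}(E)Y=(EU)^n$, which has dimension
\[
n\dim EU\geq m\dim U\geq\dim Y.
\]
By Proposition~\ref{p:rank}, after multiplying $m$ and $n$ by a common factor, there is an injective map $\beta\in M_{n,m}(E)$.

Call a subspace $U\subseteq V$ \emph{tight} if $\beta(U^m)=(EU)^n$. A subspace which attains the minimum above is tight, by counting dimensions. A sum of tight subspaces is tight. Hence there is a largest tight subspace $U$, and it is nonzero. We show that $q$ preserves $EU\otimes H$.

Let $U'\subseteq V$ and $Z\subseteq W$ be the smallest subspaces such that
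\[
p(U\otimes H)\subseteq U'\otimes H\quad\text{and}\quad q(EU\otimes H)\subseteq Z\otimes H.
\]
For $e\in E$, the second hypothesis gives $ep(U\otimes H)\subseteq q(EU\otimes H)$. Thus $EU'\subseteq Z$.

Let $p$ and $q$ act diagonally on direct powers. The map $q^{-1}\beta p$ has a left inverse because $\beta$ does. It belongs to $M_{n,m}(E)\otimes H$, so it sends $U^m\otimes H$ into $(EU)^n\otimes H$. The spaces $U^m$ and $(EU)^n$ have the same dimension, and Lemma~\ref{l:wf} yields
\[
\beta p\,(U^m\otimes H)=q\bigl((EU)^n\otimes H\bigr).
\]
Applying all linear forms on $H$ to both sides and taking spans, we get $\beta\bigl((U')^m\bigr)=Z^n$. It follows that $Z\subseteq EU'$, so $Z=EU'$ and $U'$ is tight. By maximality $U'\subseteq U$, and therefore $Z\subseteq EU$, as required.

Since $q$ is irreducible and $EU\neq0$, we have $EU=W$. As $U$ is tight, $\beta$ is surjective.
\end{proof}

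We apply this lemma twice. The first application produces the matrices which have to be inverted.

\begin{lemma}\label{l:square}
If $V\leq W$ are simple comodules, then $B(V^m,W^n)$ contains a bijection for some $m,n\geq1$.
\end{lemma}
\begin{proof}
Take $E=B(V,W)$, $p=u_V$ and $q=u_W$. Then $q$ is irreducible, $q^{-1}Ep\subseteq E\otimes H$ by Lemma~\ref{l:hom}, and $M_{n,m}(E)=B(V^m,W^n)$. Let $U$ be the common kernel of $E$. For $e\in E$ we have
\[
ep(U\otimes H)=q\lambda(e)(U\otimes H)=0,
\]
so $U$ is a subcomodule of $V$. It is proper by~\eqref{e:leq}, hence zero. Now Lemma~\ref{l:key} applies.
\end{proof}

The second application concerns the finite dimensional algebra $B(W,W)\subseteq\End(W)$, which plays the role of the stabilizer of $W$ in $K$. The freeness statement below can also be extracted from Skryabin's theory of semilocal comodule algebras~\cite{Sk07}.

\begin{lemma}\label{l:stabilizer}
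Let $W$ be a simple comodule and $B=B(W,W)$. Then the left $B$-module $W$ and the right $B$-module $W^*$ are fractionally free. Moreover, every simple right $B$-module is isomorphic to a right ideal of $B$.
\end{lemma}
\begin{proof}
For a finite dimensional left $H$-comodule $Y$, define
\begin{equation}\label{e:t}
t_Y:Y\otimes H\to Y\otimes H,\qquad y\otimes h\mapsto y_{(0)}\otimes y_{(-1)}h.
\end{equation}
It is an automorphism, with inverse $y\otimes h\mapsto y_{(0)}\otimes S^{-1}(y_{(-1)})h$. If $Y$ is simple, this inverse is irreducible.

By Lemma~\ref{l:hom}, $B$ is a left $H$-comodule algebra. The space $W^*$ is a faithful right $B$-module, and a simple left $H$-comodule via $\xi_{(0)}\otimes\xi_{(-1)}=\xi u_W$. The identity $(\xi b)u_W=(\xi u_W)\lambda(b)$ says that
\begin{equation}\label{e:equivariant}
(\xi b)_{(0)}\otimes(\xi b)_{(-1)}=\xi_{(0)}b_{(0)}\otimes\xi_{(-1)}b_{(-1)}.
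\end{equation}
Let $E$ consist of the maps $e_\xi:B\to W^*$, $b\mapsto\xi b$, for $\xi\in W^*$. Their common kernel is zero, and~\eqref{e:equivariant} gives
\[
t_{W^*}\,e_\xi\,t_B^{-1}=e_{\xi_{(0)}}\otimes\xi_{(-1)}\in E\otimes H.
\]
Lemma~\ref{l:key}, with $p=t_B^{-1}$ and $q=t_{W^*}^{-1}$, provides a bijection $B^m\to(W^*)^n$ with components in $E$. It is right $B$-linear, so $W^*$ is fractionally free.

Likewise, $W$ is a faithful left $B$-module and a simple left $H$-comodule via $w\mapsto u_W^{-1}w$. The identity $u_W^{-1}(bw)=\lambda(b)(u_W^{-1}w)$ is~\eqref{e:equivariant} for $B^{\op}$ and $H^{\op}$. Since $H^{\op}$ is a weakly finite Hopf algebra with bijective antipode, the same argument shows that $W$ is fractionally free.

Finally, let $L$ be a simple right $B$-module. Since $W$ is a generator, it maps onto the simple left module $L^*$. Hence $L$ embeds in $W^*$, so in a free module, and so in $B$.
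\end{proof}

A simple comodule $W$ is \emph{minimal} if $V\leq W$ implies $W\leq V$.

\begin{proposition}\label{p:minimal}
Suppose that $S(K)=K$, and let $W$ be a minimal simple comodule. Then the Hopf module $P_W$ has finite length. Each of its composition factors embeds in $P_W$ and is fractionally free over $K$.
\end{proposition}
\begin{proof}
Put $P=P_W$ and $B=B(W,W)$. By Lemma~\ref{l:hom}, $B$ acts on $P$ through $\lambda$ as the algebra of all Hopf module endomorphisms. Thus $\Phi(L):=L\otimes_BP$ defines a functor from right $B$-modules to Hopf modules.

For any left $B$-module $Y$, make $Y\otimes K$ into a $(B,K)$-bimodule by
\[
b(y\otimes k)=b_{(0)}y\otimes b_{(-1)}k.
\]
This construction is functorial in $Y$. For $Y=W$ it gives $P$. For $Y=B$ it gives a bimodule isomorphic to the free bimodule $B\otimes K$. Indeed, the map $t_B$ of~\eqref{e:t} restricts to such an isomorphism, because $S^{-1}(K)\subseteq K$. By Lemma~\ref{l:stabilizer} we have $W^n\cong B^m$ for some $m,n$. Hence $P^n$ is a free bimodule of rank $m$, and there are isomorphisms of $K$-modules
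\begin{equation}\label{e:phi}
\Phi(L)^n\cong(L\otimes K)^m,
\end{equation}
natural in $L$. In particular, $\Phi$ is exact and faithful, and $\Phi(L)\cong LP\subseteq P$ for each right ideal $L$ of $B$.

We claim that $LP$ is a simple Hopf module when $L$ is a minimal right ideal. Let $N$ be a nonzero Hopf submodule of $LP$, and choose a simple subcomodule $V\subseteq N$. Since $V\subseteq W\otimes K$, we have $V\leq W$, and so $W\leq V$ by minimality. By Lemma~\ref{l:coset}(iii), $P_V$ is a quotient of a direct power of $P$. As there is a nonzero morphism $P_V\to N$, there is also a nonzero morphism $P\to N$. In other words, $cP\subseteq N$ for some nonzero $c\in B$. Then $(cB+L)P=LP$, so $cB+L=L$ because $\Phi$ is exact and faithful. Hence $cB=L$, and $N\supseteq cP=LP$. This proves the claim.

Now apply $\Phi$ to a composition series of the right $B$-module $B$. By Lemma~\ref{l:stabilizer}, each factor of that series is isomorphic to a minimal right ideal. We obtain a composition series of $P$ whose factors embed in $P$. They are fractionally free by~\eqref{e:phi}.
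\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:dominion}, each of (i) and (ii) implies (iii), and (iii) implies (iv).

(iv)$\Rightarrow$(v). The space $K$ is spanned by the entries of the matrices $u_X$, where $X$ runs over the $K$-comodules. The inverses of $u_X$ and $u_X^t$ have entries in $K$, so $K$ is stable under $S$ and $S^{-1}$. Let $V\leq W$ be simple, and choose a bijection $\beta\in B(V^m,W^n)$ by Lemma~\ref{l:square}. Then $\lambda(\beta)$ is a square matrix over $K$, with inverse $\lambda(\beta^{-1})$ over $H$. By (iv), $\beta^{-1}\in B(W^n,V^m)$. Hence $B(W,V)\neq0$, that is, $W\leq V$.

(v)$\Rightarrow$(vi). Every simple comodule is now minimal. A nonzero Hopf module contains a simple comodule $W$, and therefore a nonzero quotient of $P_W$. By Proposition~\ref{p:minimal}, it contains a simple Hopf submodule which is fractionally free. By transfinite induction, every Hopf module is the union of a continuous well-ordered chain of Hopf submodules with fractionally free factors. The factors are projective over $K$, so the chain splits as a chain of $K$-modules.

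(vi)$\Rightarrow$(i) and (ii). The Hopf modules $H$ and $H/K$ are projective over $K$. Hence $H\cong K\oplus H/K$, and $H$ is faithfully flat.

Condition (iv) is unchanged when the product and the coproduct of $H$ are both reversed. This gives the last statement.
\end{proof}

\begin{remark}
Weak finiteness cannot be omitted. In the examples of~\cite[Theorem~0.1 and Corollary~1.4]{Sk25b}, the antipode is bijective and $K$ is a direct summand of $H$, yet $H$ is not flat over $K$. Nor can ``fractionally free'' be improved to ``free'', by~\cite{OS}.
\end{remark}

\section{Applications and examples}\label{s:applications}

\subsection{Tests for faithful flatness}

Faithful flatness is now a closure property of $K$, and it inherits the permanence properties of one.

\begin{corollary}\label{c:permanence}
The Hopf subalgebras over which $H$ is faithfully flat are closed under arbitrary intersections. If $H$ is faithfully flat over $K$, and $L\subseteq H$ is any Hopf subalgebra with $S(L)=L$, then $L$ is faithfully flat over $K\cap L$.
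\end{corollary}
\begin{proof}
Both statements are evident for condition (iv) of Theorem~\ref{t:main}.
\end{proof}

Condition (v) gives a different test, which involves only tensor products of two simple comodules.

\begin{corollary}[The coradical test]\label{c:coradical}
Suppose that $S(K)=K$. Then $H$ is faithfully flat over $K$ if and only if it is faithfully flat over the subalgebra generated by the coradical of $K$.
\end{corollary}
\begin{proof}
That subalgebra is a subbialgebra stable under $S^{\pm1}$, and it has the same simple comodules as $K$. By Lemma~\ref{l:coset}(i), it has the same cosets.
\end{proof}

The counting formula in Lagrange's theorem takes the following form.

\begin{corollary}\label{c:index}
If $K$ is rationally closed and $H/HK_+$ has finite dimension $r$, then $H^n\cong K^{nr}$ as right $K$-modules, for some $n\geq1$.
\end{corollary}
\begin{proof}
A fractionally free module $M$ has $M/MK_+\neq0$. So the decomposition in Theorem~\ref{t:main}(vi) is finite, and some $H^n$ is free. Its rank is found by reducing modulo $K_+$.
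\end{proof}

\subsection{Simple comodules of bounded dimension}

The theorems of Radford and of Nichols and Zoeller concern two rather different classes of Hopf algebras. The two classes share one feature: the dimensions of the simple comodules are bounded. For faithful flatness this is enough, and it need only be assumed of the subalgebra.

\begin{theorem}\label{t:bounded}
Suppose that $S(K)=K$ and that the simple $K$-comodules have bounded dimension. Then $K$ satisfies the conditions of Theorem~\ref{t:main}. In particular, $H$ is a projective generator over each of its pointed Hopf subalgebras.
\end{theorem}
\begin{proof}
Fix a simple comodule $W$. We must show that it is minimal. By Lemma~\ref{l:coset}(i), the simple comodules $V\leq W$ have bounded dimension. Hence the ratio
\[
\delta(V):=\dim B(V,W)\big/\dim V
\]
takes finitely many values on them. Choose $V\leq W$ with $\delta(V)$ as large as possible.

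We first show that $V$ is minimal. Let $U\leq V$, and choose a bijection $\beta\in B(U^m,V^n)$ by Lemma~\ref{l:square}. Composition with $\beta$ is an injective map
\[
B(V^n,W)\to B(U^m,W).
\]
These spaces have dimensions $\delta(V)\dim V^n$ and $\delta(U)\dim U^m$. Since $\dim V^n=\dim U^m$ and $\delta(U)\leq\delta(V)$, the map is bijective. Thus every morphism $P_U^{\,m}\to P_W$ factors through $\lambda(\beta)$. By Lemma~\ref{l:coset}(ii), applied to $U\leq W$, it follows that $\lambda(\beta)$ has a left inverse over $K$. This left inverse must be $\lambda(\beta^{-1})$, so $V\leq U$.

By Lemma~\ref{l:coset}(iii), $P_W$ is a quotient of a direct power of $P_V$. By Proposition~\ref{p:minimal}, it has a simple quotient which embeds in $P_V$. Hence $B(W,V)\neq0$ and $W\leq V$. Since $V$ is minimal, so is $W$.

For the last statement, recall that the antipode of a pointed Hopf algebra is bijective~\cite[Corollary~5.2.11]{Mon}.
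\end{proof}

For finite dimensional $K$, the stronger conclusion of freeness is due to Skryabin~\cite[Theorem~6.1]{Sk07}.

\subsection{A Hopf subalgebra which fails the test}

The second half of condition (v) does not follow from the first. We illustrate this with Yang's solution of the Yang--Baxter equation and its fusion~\cite{KRS}. The example also shows that the bound in Theorem~\ref{t:bounded} cannot be dropped.

\begin{example}\label{ex:yang}
Let $\field$ have characteristic $0$, let $N=\field^4$, and let $\tau$ be the flip of $N\otimes N$. View $L(z)=z+\tau$ as a $4\times4$ matrix over $\End(N)$. The transpose $\sigma=\tau^t$ satisfies $\sigma^2=4\sigma$, so
\[
\bigl(L(z)^{-1}\bigr)^t=\frac{z-\sigma}{z^2-1}
\quad\text{and}\quad
\bigl((z-\sigma)^{-1}\bigr)^t=\frac{L(z-4)}{z(z-4)}.
\]
The operation $x\mapsto(x^{-1})^t$ can therefore be iterated indefinitely on $L(z)$, in both directions, if $z\notin\bZ$ or $z=2$. Each iterate is a rational function of $z$ with no pole at $z=2$.

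Let $F$ be generated by the entries of $4\times4$ matrices $v_j$ and $x_j$, for $j\in\bZ$, subject to $v_{j+1}^t=v_j^{-1}$ and $x_{j+1}^t=x_j^{-1}$. This is the free Hopf algebra with bijective antipode on two matrix coalgebras; compare~\cite{Scha}. It has comodules $V$ and $X$, both with underlying space $N$, such that $u_V=v_0$ and $u_X=x_0$.

Consider the finite dimensional representations of $F$ in which $u_{V\otimes X}$ preserves $W=\Sym^2N$. They are closed under tensor products. They are closed under both duals as well, since the inverse of a block triangular matrix over a finite dimensional algebra is block triangular. Let $H$ be the quotient of $F$ by their common kernel. It is a residually finite dimensional Hopf algebra with bijective antipode, and $W$ is an $H$-subcomodule of $V\otimes X$. Let $K\subseteq H$ be generated by the entries of all the $x_j$. Then $S(K)=K$.

For $z\notin\bZ$, let $\varphi_z$ be the representation of $F$ on $N$ with $v_0\mapsto L(z)$ and $x_0\mapsto L(z+1)$. On $W\otimes N$ we have
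\[
(z+\tau_{13})(z+1+\tau_{23})=(z+1)(z+\tau_{13}+\tau_{23}),
\]
and this operator preserves $W\otimes N$. So $\varphi_z$ factors through $H$. The formulas also show that subcomodules of $V$ and $W$ are $\mathfrak{gl}(N)$-submodules. Thus $V$ and $W$ are simple, and $W\leq V$. The operator $\tau_{13}+\tau_{23}$ has eigenvalues $2$ and $-1$ on $W\otimes N$, each with multiplicity $20$. Hence
\[
\det\varphi_z(u_V)=(z+1)^{10}(z-1)^6,\qquad
\det\varphi_z(u_W)=(z+1)^{40}(z+2)^{20}(z-1)^{20}.
\]
Choose a bijection $\beta\in B(W^m,V^n)$, so that $10m=4n$. The determinant of $\varphi_z\bigl(\lambda(\beta)^{-1}\bigr)$ has a pole of order $20m-6n=5m$ at $z=1$. On the other hand, $\varphi_z(k)$ has no pole at $z=1$ for any $k\in K$. So the matrix $\lambda(\beta)$ is invertible over $H$ but not over $K$.
\end{example}

\section{The rational closure of a Hopf subalgebra}\label{s:closure}

It is not obvious that inverting matrices is compatible with the coproduct. We show that it is, and deduce statements that hold for every Hopf subalgebra.

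\subsection{Rational closures and dominions}

\begin{proposition}\label{p:core}
Let $R$ be any rationally closed subalgebra of $H$, and let $K$ be the sum of the subcoalgebras of $H$ contained in $R$. Then $K$ is a rationally closed Hopf subalgebra.
\end{proposition}
\begin{proof}
Products of subcoalgebras are subcoalgebras, so $K$ is a subbialgebra. We verify condition (v) of Theorem~\ref{t:main}. For each $K$-comodule $X$, the inverses of $u_X$ and $u_X^t$ have entries in $R$. Thus the subcoalgebras $S(K)$ and $S^{-1}(K)$ lie in $R$, and $S(K)=K$.

By Lemma~\ref{l:square}, it remains to show that if $V$ and $W$ are comodules and $\beta\in B(V,W)$ is bijective, then $\beta^{-1}\in B(W,V)$. Define the spaces $B_R(-,-)$ in the same way as $B(-,-)$, with $R$ in place of $K$. They are closed under composition, and $\beta^{-1}\in B_R(W,V)$ because $R$ is rationally closed. Hence $B_R(W,V)$ and $B_R(W,W)$ have the same dimension.

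Left multiplication by $\lambda(\beta)$ is an isomorphism of right $H$-modules
\[
\Hom(W,V)\otimes H\to\End(W)\otimes H.
\]
Since $\lambda(\beta)\in B(V,W)\otimes K$, it maps $B_R(W,V)\otimes H$ into $B_R(W,W)\otimes H$. By Lemma~\ref{l:wf}, it maps the former onto the latter. The latter contains the identity, so
\[
\lambda(\beta^{-1})\in B_R(W,V)\otimes H.
\]
This says that the left subcomodule of $\Hom(W,V)$ generated by $\beta^{-1}$ lies in $B_R(W,V)$. Its coefficients then span a subcoalgebra contained in $R$, and hence in $K$. Thus $\beta^{-1}\in B(W,V)$.
\end{proof}

\begin{theorem}\label{t:closure}
Let $H$ be a weakly finite Hopf algebra with bijective antipode, and let $K$ be any subbialgebra. Then $\widehat K$ is a Hopf subalgebra,
\[
\widehat K=\Dom(K)\quad\text{and}\quad H\widehat K_+=HK_+.
\]
The inclusion $K\subseteq\widehat K$ is an epimorphism of rings, and $H$ is left and right faithfully flat over $\widehat K$.
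\end{theorem}
\begin{proof}
By Proposition~\ref{p:core}, the largest subcoalgebra of $\widehat K$ is a rationally closed Hopf subalgebra. It contains $K$, so it equals $\widehat K$. Theorem~\ref{t:main} gives faithful flatness and $\Dom(\widehat K)=\widehat K$. Since $\Dom(K)$ is rationally closed, we obtain
\[
\widehat K\subseteq\Dom(K)\subseteq\Dom(\widehat K)=\widehat K.
\]
Applying $\id\otimes\epsilon$ in~\eqref{e:coinv} shows that $\widehat K_+\subseteq HK_+$. Finally, the dominion of $K$ in $\widehat K$ is rationally closed in $\widehat K$, and therefore in $H$. So it is all of $\widehat K$.
\end{proof}

The quotient form of Lagrange's theorem consequently holds without exception.

\begin{corollary}\label{c:coflat}
For every subbialgebra $K$, the Hopf algebra $H$ is left and right faithfully coflat over the coalgebra $H/HK_+$.
\end{corollary}
\begin{proof}
By Theorem~\ref{t:closure}, we may replace $K$ by $\widehat K$. By a theorem of Takeuchi and Masuoka~\cite[Theorem~1.7]{Sk25a}, if a Hopf algebra $H$ with bijective antipode is left (right) faithfully flat over a right coideal subalgebra $A$, then it is left (right) faithfully coflat over $H/HA_+$.
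\end{proof}

\begin{corollary}\label{c:epi}
The inclusion of a subbialgebra $K$ in $H$ is an epimorphism of rings if and only if $\widehat K=H$. The Hopf algebra $H$ is faithfully flat over the equalizer, in the category of Hopf algebras, of any two morphisms $H\to L$.
\end{corollary}
\begin{proof}
The first statement follows from $\widehat K=\Dom(K)$. The equalizer of $f$ and $g$ is the largest Hopf subalgebra contained in $\{h\mid f(h)=g(h)\}$. It is rationally closed by Example~\ref{ex:closed} and Proposition~\ref{p:core}.
\end{proof}

\subsection{Noetherian Hopf algebras}

Wu and Zhang~\cite[Question~5.1]{WZ} asked whether every noetherian Hopf algebra is finitely generated as an algebra. Jia and Zhang~\cite{JZ} reduced the question to the Hopf coradical. Huang, Tang, Wang and Zhang~\cite{HTWZ} answered it affirmatively in the absence of free subalgebras of rank two. Their starting point is that a noetherian Hopf algebra has a finitely generated epimorphic subbialgebra. Combined with Theorem~\ref{t:closure}, this gives finite generation up to the inversion of matrices, with no further hypothesis.

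\begin{corollary}\label{c:noetherian}
Every noetherian Hopf algebra is the rational closure of a finitely generated subalgebra. If it is a domain, its division ring of fractions is finitely generated as a division algebra. Its rationally closed Hopf subalgebras are noetherian and satisfy the ascending chain condition.
\end{corollary}
\begin{proof}
A noetherian Hopf algebra $H$ is weakly finite, and its antipode is bijective by Sciandra's theorem~\cite[Theorem~6.1]{Sci}. Choose a finite dimensional subcoalgebra containing generators of the left ideal $H_+$, and let $K$ be the subalgebra it generates. Then $HK_+=H_+$, so $\Dom(K)=H$ by~\eqref{e:coinv}, and $\widehat K=H$ by Theorem~\ref{t:closure}.

If $H$ is a domain, a division subalgebra of its ring of fractions meets $H$ in a rationally closed subalgebra. So if it contains $K$, it contains $H$.

The noetherian property descends along faithfully flat inclusions. Finally, by Theorem~\ref{t:main}(iii) and~\eqref{e:coinv}, a rationally closed Hopf subalgebra $L$ is determined by the left ideal $HL_+$.
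\end{proof}

\begin{remark}
This does not settle the question of Wu and Zhang. We do not know whether a noetherian Hopf algebra can have a Hopf subalgebra that is not rationally closed.
\end{remark}

\section*{Appendix}

The construction of $P_V$ and Lemma~\ref{l:hom} are valid for every Hopf algebra $H$. In the two situations below, the stabilizers $B(W,W)$ can be computed directly, and neither weak finiteness nor bijectivity of the antipode is needed.

\begin{proposition}\label{p:charzero}
Let $H$ be any Hopf algebra over a field of characteristic $0$, and let $K$ be a Hopf subalgebra.
\begin{itemize}
\item[(i)] If $K$ is connected, then $H$ is a free left and right $K$-module.
\item[(ii)] If $K$ is cocommutative, then $H$ is a faithfully flat left and right $K$-module.
\end{itemize}
\end{proposition}

Ng~\cite{Ng} proved (ii) for group algebras. Skryabin~\cite[Theorem~0.2]{Sk25b} proved faithful flatness whenever $K$ is semiprime and noetherian of finite global dimension.

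\begin{proof}
By symmetry it suffices to treat right modules. Let $W$ be a simple comodule, $P=P_W$ and $B=B(W,W)$.

(i) The subalgebra $D=\{b\in B\mid\lambda(b)=b\otimes1\}$ consists of the colinear endomorphisms of $W$, so it is a division algebra. Suppose that $B\neq D$. Since $K$ is connected, the $K$-comodule $B/D$ has a nonzero coinvariant element, say the class of $b$. Then $y=\lambda(b)-b\otimes1$ is a nonzero element of $D\otimes K$. By coassociativity it lies in $D\otimes\mathfrak p$, where $\mathfrak p$ is the space of primitive elements of $K$.

Let $(K_n)$ be the coradical filtration of $K$. In characteristic $0$, the space $\mathfrak p$ generates a polynomial subalgebra of the associated graded algebra. Polynomial rings over $D$ are domains, so
\[
\lambda(b^n)\equiv y^n\not\equiv0\pmod{B\otimes K_{n-1}}\quad\text{for all }n\geq1.
\]
This is impossible, because $\lambda(B)$ is finite dimensional. Hence $B=D$.

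Every simple subcomodule of $W\otimes K$ is isomorphic to $W$. A nonzero Hopf submodule of $P$ therefore contains $cP$ for some nonzero $c\in B$, and $cP=P$. So $P$ is simple. It follows that every nonzero Hopf module contains a copy of some $P_W$. As in the proof of Theorem~\ref{t:main}, every Hopf module is then a direct sum of free $K$-modules.

(ii) Faithful flatness descends along field extensions, so we may assume that $\field$ is algebraically closed. Then $K=\bigoplus_{g\in G}K'g$, where $G$ is the group of group-like elements and $K'$ is a connected Hopf subalgebra normalized by $G$~\cite[Section~5.6]{Mon}. Accordingly, $B$ is a $G$-graded algebra with components
\[
B_g=\{b\in B\mid\lambda(b)\in B\otimes K'g\}.
\]
By the proof of (i), $B_1=\field$. If $B_g\neq0$, it contains some $b\neq0$ with $\lambda(b)=b\otimes g$. Such a $b$ defines a nonzero map between the simple comodules $W$ and $W\otimes\field g$, so it is invertible. Thus $B$ is a twisted group algebra of a finite group, and it is semisimple by Maschke's theorem.

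Let $e$ be a primitive idempotent of $B$, and let $N$ be a nonzero Hopf submodule of $eP$. Then $N$ contains a copy of $W\otimes\field g$ for some $g$. Multiplying by $g^{-1}$, we see that it contains a copy of $W$. Hence $N\supseteq cP$ for some nonzero $c\in eB$. Since $cB=eB$, we get $N=eP$. So $P$ is a direct sum of simple Hopf modules, each projective over $K$. As before, every Hopf module is then projective over $K$. Applying this to $H/K$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M.~Aguiar and A.~Lauve, \emph{Lagrange's theorem for Hopf monoids in species}, Canad. J. Math. \textbf{65} (2013), 241--265; arXiv:1105.5572.

\bibitem{AG} S.~Arkhipov and D.~Gaitsgory, \emph{Another realization of the category of modules over the small quantum group}, Adv. Math. \textbf{173} (2003), 114--143.

\bibitem{Bic} J.~Bichon, \emph{Faithful flatness of Hopf algebras over coideal subalgebras with a bimodule conditional expectation}, arXiv:2301.05480.

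\bibitem{Chi10} A.~Chirvasitu, \emph{On epimorphisms and monomorphisms of Hopf algebras}, J. Algebra \textbf{323} (2010), 1593--1606.

\bibitem{Chi14} A.~Chirvasitu, \emph{Cosemisimple Hopf algebras are faithfully flat over Hopf subalgebras}, Algebra Number Theory \textbf{8} (2014), 1179--1199.

\bibitem{Cohn} P.~M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{FR} M.~Fortin and C.~Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. \textbf{52} (2004), Art.~B52f.

\bibitem{HTWZ} H.~Huang, X.~Tang, X.~Wang and J.~J. Zhang, \emph{When are noetherian Hopf algebras affine?}, arXiv:2611.41147.

\bibitem{IQS} G.~Ivanyos, Y.~Qiao and K.~V. Subrahmanyam, \emph{Constructive non-commutative rank computation is in deterministic polynomial time}, Comput. Complexity \textbf{27} (2018), 561--593; arXiv:1512.03531.

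\bibitem{JZ} H.~Jia and Y.~Zhang, \emph{A Noetherian Hopf algebra is affine iff its Hopf coradical is affine}, arXiv:2606.01646.

\bibitem{Kap} I.~Kaplansky, \emph{Bialgebras}, Lecture Notes in Mathematics, University of Chicago, 1975.

\bibitem{KRS} P.~P. Kulish, N.~Yu. Reshetikhin and E.~K. Sklyanin, \emph{Yang--Baxter equation and representation theory.~I}, Lett. Math. Phys. \textbf{5} (1981), 393--403.

\bibitem{Mon} S.~Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conference Series in Mathematics, vol.~82, Amer. Math. Soc., 1993.

\bibitem{Ng} S.-H. Ng, \emph{On the projectivity of module coalgebras}, Proc. Amer. Math. Soc. \textbf{126} (1998), 3191--3198.

\bibitem{NZ} W.~D. Nichols and M.~B. Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. \textbf{111} (1989), 381--385.

\bibitem{OS} U.~Oberst and H.-J. Schneider, \emph{Untergruppen formeller Gruppen von endlichem Index}, J. Algebra \textbf{31} (1974), 10--44.

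\bibitem{Rad} D.~E. Radford, \emph{Pointed Hopf algebras are free over Hopf subalgebras}, J. Algebra \textbf{45} (1977), 266--273.

\bibitem{Scha} P.~Schauenburg, \emph{Faithful flatness over Hopf subalgebras: counterexamples}, in: Interactions between Ring Theory and Representations of Algebras, Dekker, 2000, pp.~331--344.

\bibitem{Sci} A.~Sciandra, \emph{A noetherian Hopf algebra has bijective antipode}, arXiv:2610.15473.

\bibitem{Sk07} S.~Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2597--2623.

\bibitem{Sk21} S.~Skryabin, \emph{Flatness of Noetherian Hopf algebras over coideal subalgebras}, Algebr. Represent. Theory \textbf{24} (2021), 851--875.

\bibitem{Sk25a} S.~Skryabin, \emph{On Takeuchi's correspondence}, arXiv:2501.06045.

\bibitem{Sk25b} S.~Skryabin, \emph{Failure of flatness over finite-dimensional Hopf subalgebras}, arXiv:2506.16292.

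\bibitem{Sk26} S.~Skryabin, \emph{Hopf algebraic homogeneous spaces interpreted rationally: the Abe--Kanno theorem}, arXiv:2607.01195.

\bibitem{Tak} M.~Takeuchi, \emph{A correspondence between Hopf ideals and sub-Hopf algebras}, Manuscripta Math. \textbf{7} (1972), 251--270.

\bibitem{WZ} Q.-S. Wu and J.~J. Zhang, \emph{Noetherian PI Hopf algebras are Gorenstein}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1043--1066.

\end{thebibliography}

\end{document}
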